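\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs,amssymb}

\newcommand{\im}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathscr{H}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Local interpolation by dilation]{Local interpolation for
Dirichlet series \\ by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Hp$ be the Hilbert space of Dirichlet series whose coefficients
are square-summable. Olsen and Seip proved that $\Hp$ has the same
bounded interpolating sequences as the Hardy space $H^2$ of the
half-plane $\sigma>1/2$. We give a short elementary proof, in which one
implication is an average over dilations and the other is a single
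Riemann sum. The argument also applies to certain unbounded sequences.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the local
interpolation theorem of J.-F.~Olsen and K.~Seip \cite{os08}. The
theorem concerns the Hilbert space $\Hp$, introduced in \cite{hls97},
of Dirichlet series
\[ f(s)=\sum_{n=1}^\infty a_n n^{-s}, \qquad s=\sigma+\im t, \]
for which
\[ \norm{f}_{\Hp}^2=\sum_{n=1}^\infty \abs{a_n}^2<+\infty. \]
These series converge absolutely when $\sigma>1/2$, and the theorem
asserts that $\Hp$ and the Hardy space $H^2$ of that half-plane have
the same bounded interpolating sequences.

Two observations carry our proof. The first is that the reproducing
kernels of the two spaces are the sum and the integral of the same
function:
\begin{equation}\label{kernels}
 k^{\Hp}_w(s)=\zeta(s+\bar w)=\sum_{n=1}^\infty n^{-s-\bar w},
 \qquad
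 k^{H^2}_w(s)=\frac{1}{s+\bar w-1}=\int_1^\infty x^{-s-\bar w}\,\dif x.
\end{equation}
By duality, interpolation at the points $s_j$ therefore amounts to a
lower bound for $\sum_n\abs{F(n)}^2$ or for
$\int_1^\infty\abs{F(x)}^2\,\dif x$, where $F(x)=\sum_j c_jx^{-s_j}$.
The second is that dilation acts diagonally on such functions:
\begin{equation}\label{dilation}
 F(ux)=\sum_j \bigl(c_ju^{-s_j}\bigr)x^{-s_j},\qquad u>0.
\end{equation}
We are thus free to replace the integers $n$ by the points $un$.
Averaging over $u$ leads from the sum to the integral, and choosing one
small $u$ leads back.

Several proofs are known. The original one \cite{os08} rests on the
local embedding inequality of \cite[p.~140]{montgomery94} and
\cite[Theorem~4.11]{hls97}. It compares the two kernels on a segment of
the line $\sigma=1/2$, makes two error terms small by discarding
finitely many points, and then restores those points by a separate
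construction. A second proof is in Olsen's thesis
\cite[pp.~109--112]{olsen09}, for which we rely on the account in
\cite[Section~2]{seip13}. There the Paley--Wiener representation of an
$H^2$ function is discretized to give an approximating Dirichlet
series, and this step is iterated. Seip \cite{seip13} combined the
iteration with $\bar\partial$ estimates to interpolate every $H^2$
function on every bounded Blaschke sequence, and H.~Queff\'elec and
Seip \cite{qs15} made this method quantitative. Olsen \cite{olsen11}
treated weighted spaces by means of sampling theory.

From \cite{os08} we take the use of duality and the idea of bounding
the error by the Blaschke sum. The closest precedent for our Riemann
sum is the discretization in \cite{olsen09} and
\cite[Lemma~1]{seip13}, and our dilation by $N$ is the dual counterpart
of the factor $N^{1/2-s}$ in \cite{seip13}. The simplification comes
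from discretizing and dilating on the dual side. This leaves nothing to
construct or iterate, and no points have to be set aside. The embedding
inequality, boundary values, the Paley--Wiener theorem, and the
analytic continuation of $\zeta$ are not needed. All that we use about
$H^2$ is the formula for its kernel and the Blaschke condition for its
zeros.

Section~2 contains the theorem and its complete proof. In Section~3 we
see what the same two computations give for unbounded sequences, and
Section~4 has some remarks on the constants and the hypotheses.

\section{Local interpolation in $\Hp$}

Write $\C_{1/2}$ for the half-plane $\sigma>1/2$. The space
$H^2=H^2(\C_{1/2})$ consists of the analytic functions $f$ on
$\C_{1/2}$ such that
\[ \norm{f}_{H^2}^2=\sup_{\sigma>1/2}\frac1{2\pi}
 \int_{-\infty}^\infty\abs{f(\sigma+\im t)}^2\,\dif t<+\infty. \]
We need two classical facts \cite[Chapter~11]{duren70}: the reproducing
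kernel of $H^2$ is the one in \eqref{kernels}, and the zeros $z_j$ of a
nonzero function in $H^2$ satisfy the Blaschke condition
\begin{equation}\label{blaschke}
 \sum_j\frac{\operatorname{Re}z_j-1/2}{1+\abs{z_j-1/2}^2}<+\infty.
\end{equation}

Throughout, $S=(s_j)$ is a sequence of distinct points
$s_j=\sigma_j+\im t_j$ in $\C_{1/2}$. If $H$ is either $\Hp$ or $H^2$,
then $S$ is called interpolating for $H$ when, for all $(a_j)$ with
$\sum_j\abs{a_j}^2\norm{k^H_{s_j}}^{-2}<+\infty$, some $f$ in $H$
satisfies $f(s_j)=a_j$ for every $j$.

\begin{theorem}[Olsen--Seip]\label{main}
A bounded sequence $S$ is interpolating for $\Hp$ if and only if it is
interpolating for $H^2$.
\end{theorem}

By the work of L.~Carleson \cite{carleson58} and of H.~S.~Shapiro and
A.~L.~Shields \cite{ss61}, the second condition holds exactly when $S$
is separated in the metric $\abs{s-w}/\abs{s+\bar w-1}$ and
$\sum_j(\sigma_j-1/2)\delta_{s_j}$ is a Carleson measure. This
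description plays no part in the proof.

We begin with the standard duality principle, which goes back to
R.~P.~Boas \cite{boas41}. Its proof is included for completeness.

\begin{lemma}\label{duality}
The sequence $S$ is interpolating for $H$ if and only if, for some
$m>0$ and all finitely supported sequences $(c_j)$,
\begin{equation}\label{lower}
 \Bigl\|\sum_j\bar c_jk^H_{s_j}\Bigr\|^2\ge
 m\sum_j\abs{c_j}^2\norm{k^H_{s_j}}^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $e_j=k^H_{s_j}/\norm{k^H_{s_j}}$. Interpolation means that
$\langle f,e_j\rangle=a_j$ can be solved for each $a$ in $\ell^2$,
while \eqref{lower} means that the set $E$ of finitely supported $b$
with $\norm{\sum_j b_je_j}\le1$ is bounded in $\ell^2$. If $E$ is
bounded, then $\sum_j b_je_j\mapsto\sum_j b_j\bar a_j$ is a
well-defined bounded functional, and a vector $f$ representing it is a
solution. Conversely, a solution $f$ gives
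$\abs{\sum_j b_j\bar a_j}\le\norm{f}$ for all $b$ in $E$. If there is a
solution for every $a$, then $E$ is bounded by the uniform boundedness
principle.
\end{proof}

For a finitely supported sequence $c=(c_j)$, we set
\[ F(x)=\sum_jc_jx^{-s_j},\qquad
 \norm{c}_S^2=\sum_j\frac{\abs{c_j}^2}{2\sigma_j-1}. \]
The left-hand side of \eqref{lower} is
$\sum_{j,l}c_j\bar c_l\,k^H_{s_l}(s_j)$. By \eqref{kernels}, this
equals $\sum_n\abs{F(n)}^2$ for $\Hp$ and
$\int_1^\infty\abs{F(x)}^2\,\dif x$ for $H^2$. (The latter identity is
the familiar link between $H^2$ and M\"untz polynomials; see
\cite{fl17}.)

Suppose now that $\abs{s_j}\le R$ for all $j$. The integral test gives
\begin{equation}\label{norms}
 \frac1{2\sigma-1}\le\zeta(2\sigma)\le\frac{2\sigma}{2\sigma-1},
\end{equation}
so the sum on the right of \eqref{lower} is comparable to
$\norm{c}_S^2$ for both spaces. Hence $S$ is interpolating for $\Hp$
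precisely when there is an $A>0$ such that
\begin{equation}\label{sum}
 \sum_{n=1}^\infty\abs{F(n)}^2\ge A\norm{c}_S^2\quad\text{for all } c,
\end{equation}
and for $H^2$ precisely when there is a $B>0$ such that
\begin{equation}\label{integral}
 \int_1^\infty\abs{F(x)}^2\,\dif x\ge B\norm{c}_S^2
 \quad\text{for all } c.
\end{equation}
It remains to prove that these two conditions are equivalent.

\medskip
\emph{From the sum to the integral.} Assume \eqref{sum}. For $u\ge1$ we
apply it to $F(ux)$, and \eqref{dilation} gives
$\sum_n\abs{F(un)}^2\ge Au^{-2R}\norm{c}_S^2$. On the other hand,
\begin{equation}\label{average}
 \int_1^\infty\sum_{n=1}^\infty\abs{F(un)}^2\,\frac{\dif u}{u}
 =\sum_{n=1}^\infty\int_n^\infty\abs{F(x)}^2\,\frac{\dif x}{x}
 =\int_1^\infty\abs{F(x)}^2\,\frac{\lfloor x\rfloor}{x}\,\dif x.
\end{equation}
Since $\lfloor x\rfloor\le x$, we get \eqref{integral} with $B=A/(2R)$.

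\medskip
\emph{From the integral to the sum.} Assume \eqref{integral}. As $S$ is
then interpolating for $H^2$, some function in $H^2$ equals $1$ at
$s_1$ and vanishes on the rest of $S$. Because $S$ is bounded,
\eqref{blaschke} shows that $\beta=\sum_j(2\sigma_j-1)$ is finite. By
the Cauchy--Schwarz inequality,
\begin{equation}\label{derivative}
 \abs{F'(x)}\le Rx^{-3/2}\sum_j\abs{c_j}
 \le R\sqrt\beta\,\norm{c}_S\,x^{-3/2},\qquad x\ge1.
\end{equation}
Fix an integer $N\ge2R\sqrt{\beta/B}$, and consider the step function
$F_N(x)=F(\lceil Nx\rceil/N)$. The point $\lceil Nx\rceil/N$ lies in
$[x,x+1/N]$, so $\abs{F(x)-F_N(x)}$ is at most $1/N$ times the
right-hand side of \eqref{derivative}. In the norm of $L^2(1,\infty)$
we therefore have
\begin{equation}\label{error}
 \norm{F-F_N}_2\le\frac{\sqrt B}{2}\norm{c}_S.
\end{equation}
Together with \eqref{integral} and the triangle inequality, this yields
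\[ \frac1N\sum_{n>N}\abs{F(n/N)}^2=\norm{F_N}_2^2
 \ge\frac B4\norm{c}_S^2. \]
Since $N$ does not depend on $c$, we may apply this to $F(Nx)$ in place
of $F(x)$. By \eqref{dilation}, the outcome is
\begin{equation}\label{final}
 \sum_{n>N}\abs{F(n)}^2\ge
 \frac B4\sum_jN^{1-2\sigma_j}\frac{\abs{c_j}^2}{2\sigma_j-1}.
\end{equation}
Thus \eqref{sum} holds with $A=BN^{1-2R}/4$, and Theorem~\ref{main} is
proved. \qed

\section{Interpolation in $\Hp$ on unbounded sequences}

The unbounded case is raised as a problem in \cite[Section~4]{os08}. We
do not solve that problem, but the proof above gives one implication in
general and the other under a hypothesis weaker than boundedness.

\begin{theorem}\label{unbounded}
Every interpolating sequence for $\Hp$ is interpolating for $H^2$.
Conversely, an interpolating sequence $S$ for $H^2$ is interpolating
for $\Hp$ if
\begin{equation}\label{log}
 \sum_j(2\sigma_j-1)\log(2+\abs{s_j})<+\infty.
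\end{equation}
\end{theorem}

\begin{proof}
Let $S$ be interpolating for $\Hp$. By Lemma~\ref{duality} and
\eqref{dilation},
\[ \sum_{n=1}^\infty\abs{F(un)}^2\ge
 m\sum_j\abs{c_j}^2u^{-2\sigma_j}\zeta(2\sigma_j). \]
Inserting this in \eqref{average}, we find that
\[ \int_1^\infty\abs{F(x)}^2\,\dif x\ge
 m\sum_j\abs{c_j}^2\,\frac{\zeta(2\sigma_j)}{2\sigma_j}. \]
For the single function $x^{-\sigma}$, the identity \eqref{average} is
the classical formula
\[ \frac{\zeta(2\sigma)}{2\sigma}
 =\int_1^\infty\lfloor x\rfloor x^{-2\sigma-1}\,\dif x. \]
The integral is at least $1/(2(2\sigma-1))$ because
$\lfloor x\rfloor\ge x/2$. So \eqref{integral} holds with $B=m/2$, and
$S$ is interpolating for $H^2$ by Lemma~\ref{duality}.

Now assume \eqref{integral} and \eqref{log}. The $\sigma_j$ are then
bounded, so by \eqref{norms} it is again enough to prove \eqref{sum}.
This will follow from \eqref{final} once we have found an $N$ for which
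\eqref{error} holds for all $c$. Put $r_j=\abs{s_j}/N$. For $x\ge1$,
the trivial bound and the bound by the derivative give
\[ \bigl|x^{-s_j}-(\lceil Nx\rceil/N)^{-s_j}\bigr|^2
 \le\frac1x\min\Bigl(2,\frac{r_j}{x}\Bigr)^2
 \le\frac{6r_j}{x(x+r_j)}, \]
where we used $\min(2,y)^2\le6y/(1+y)$ for $y\ge0$. The last expression
has integral $6\log(1+r_j)$ over $(1,\infty)$. By the triangle and
Cauchy--Schwarz inequalities,
\[ \norm{F-F_N}_2^2\le6\norm{c}_S^2
 \sum_j(2\sigma_j-1)\log\Bigl(1+\frac{\abs{s_j}}{N}\Bigr). \]
By \eqref{log} and dominated convergence, the sum on the right tends to
$0$ as $N\to\infty$. Hence \eqref{error} holds for large $N$.
\end{proof}

\section{Concluding remarks}

The constants in Section~2 are explicit. Suppose that $\abs{s_j}\le R$
and $\sigma_j\le\theta$ for all $j$. Taking the least admissible $N$ in
\eqref{final}, we see that \eqref{integral} implies \eqref{sum} with
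\[ A=\frac B4\Bigl(1+2R\sqrt{\beta/B}\Bigr)^{1-2\theta}. \]
Quantitative forms of the theorem are needed in the study of
composition operators \cite{qs15}, where they are obtained from
$\bar\partial$ estimates.

The logarithm in \eqref{log} cannot simply be deleted. The obstacle is
the almost periodicity pointed out in \cite[Section~4]{os08}. For fixed
$\sigma>1/2$, the $n$th coefficient of $k^{\Hp}_{\sigma+\im t}$ has
modulus $n^{-\sigma}$, so these kernels lie in a compact subset of
$\Hp$. Moreover, the distance between two of them depends only on the
difference of the values of $t$. With $\sigma_j=1/2+2^{-j}$, $j\ge1$,
we can therefore choose positive integers $\tau_j$ such that
\[ \norm{k^{\Hp}_{\sigma_j+\im\tau_j}-k^{\Hp}_{\sigma_j}}_{\Hp}<1/j. \]
Let $S$ consist of all the points $\sigma_j$ and $\sigma_j+\im\tau_j$.
Their distances to the line $\sigma=1/2$ are summable. Each kernel has
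norm at least $1$, so \eqref{lower} fails for $\Hp$. Yet $S$ is
interpolating for $H^2$ by the criterion quoted after
Theorem~\ref{main}: any two of its points are at distance at least
$1/3$ in the metric given there, and a Carleson square of side $\ell$
has mass at most $4\ell$. We do not know how much the logarithmic
weight can be reduced.

\end{document}
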